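\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\irn}{\int_{\mathbb{R}^N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\title{A barrier functional for a Schr\"odinger system\\ with shrinking regions of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
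We give short proofs of the theorems of Clapp, Salda\~na and Szulkin on existence, multiplicity and limit profiles for a competitive Schr\"odinger system with shrinking regions of attraction. We use an explicit functional, defined on an open subset of the function space, whose sublevel sets are weakly compact and whose critical points are exactly the solutions with no trivial component. A least energy solution is then obtained by unconstrained minimization. The limit profiles follow from a pointwise inequality between two such functionals, for any position of the centers of attraction.

\smallskip
\emph{Key words and phrases.} Competitive elliptic system, barrier functional, least energy solution, limit profile, concentration.

\smallskip
\emph{2020 Mathematics Subject Classification.} 35J50, 35B40, 35A15.
\end{abstract}

\section{Introduction}

We study the competitive system
\begin{equation}\label{eq:system}
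\begin{cases}
-\Delta v_i+v_i=\mu_iQ_\eps(x-y_i)|v_i|^{2p-2}v_i+\sum\limits_{j\ne i}\lambda_{ij}|v_j|^p|v_i|^{p-2}v_i,\\
v_i\in H^1(\rn),\quad v_i\neq0,\quad i=1,\dots,\ell.
\end{cases}
\end{equation}
Here $N\ge3$, $1<p<\frac N{N-2}$, $\mu_i>0$, $\lambda_{ij}=\lambda_{ji}<0$, $y_i\in\rn$ and $\eps>0$. The function $Q_\eps$ equals $1$ where $|x|<\eps$ and $-1$ elsewhere. All components of a solution are required to be nontrivial. A solution is \emph{nonnegative} if all its components are, and it has \emph{least energy} if it minimizes the energy on the Nehari-type set recalled in Section~\ref{sec:existence}.

Our purpose is to simplify the proofs of the main results of Clapp, Salda\~na and Szulkin \cite{css}. We begin with their existence theorem \cite[Theorem 1.1]{css}.

\begin{theorem}\label{thm:existence}
For every $\eps>0$, problem \eqref{eq:system} admits a nonnegative least energy solution, and a sequence of solutions which is unbounded in $H^1(\rn)^\ell$.
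\end{theorem}

To describe what happens as $\eps\to0$, let $E:=D^{1,2}(\rn)\cap L^{2p}(\rn)$, with the norm $(|\nabla w|_2^2+|w|_{2p}^2)^{1/2}$, where $|\cdot|_q$ is the norm of $L^q(\rn)$. The limit problem is
\begin{equation}\label{eq:limit}
\begin{cases}
-\Delta w_i=\mu_iQ_1(x)|w_i|^{2p-2}w_i+\sum\limits_{j\ne i,\ y_j=y_i}\lambda_{ij}|w_j|^p|w_i|^{p-2}w_i,\\
w_i\in E,\quad w_i\neq0,\quad i=1,\dots,\ell.
\end{cases}
\end{equation}
Thus two components interact in the limit only if they have the same center.

\begin{theorem}\label{thm:profile}
Let $\bv_n$ be a nonnegative least energy solution of \eqref{eq:system} with $\eps=\eps_n\to0$, and put $w_{n,i}(x):=\eps_n^{1/(p-1)}v_{n,i}(\eps_nx+y_i)$. A subsequence of $(\bw_n)$ converges strongly in $E^\ell$ to a nonnegative least energy solution $\bw$ of \eqref{eq:limit}. If the points $y_i$ are pairwise distinct, then each $w_i$ is a positive least energy solution of
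\begin{equation}\label{eq:scalar}
-\Delta w=\mu_iQ_1(x)|w|^{2p-2}w,\qquad w\in E\smallsetminus\{0\}.
\end{equation}
\end{theorem}

The case of distinct points and the case $y_1=\dots=y_\ell=0$ are the convergence statements of \cite[Theorems 1.2 and 1.3]{css}, which are proved there separately. Those two theorems also assert concentration at $y_i$. This holds for all solutions \cite[Theorem 1.5]{css}, and we obtain it with a rate.

\begin{theorem}\label{thm:concentration}
Let $\delta>0$ and let $\bv_n$ be any solution of \eqref{eq:system} with $\eps=\eps_n\to0$. For each $i$, the quotients
\[
\frac{\int_{|x-y_i|\le\delta}(|\nabla v_{n,i}|^2+v_{n,i}^2)}{\irn(|\nabla v_{n,i}|^2+v_{n,i}^2)}
\qquad\text{and}\qquad
\frac{\int_{|x-y_i|\le\delta}|v_{n,i}|^{2p}}{\irn|v_{n,i}|^{2p}}
\]
are equal to $1+O(\eps_n^\gamma)$, where $\gamma:=\frac{2p}{p-1}-N>0$.
\end{theorem}

The segregation result \cite[Theorem 1.4]{css}, which concerns the different limit $\lambda_{ij}\to-\infty$, is not treated here.

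For a single equation, concentration was proved by Ackermann and Szulkin \cite{as}, and the limit profile was found by Fang and Wang \cite{fw}; see also \cite{chs}. For competitive systems, the usual way to keep all components nontrivial is to work on the Nehari-type set of Conti, Terracini and Verzini \cite{ctv}. One may show that this set is a $\cC^1$-manifold and a natural constraint, and then use Ljusternik--Schnirelmann theory on such manifolds, as Cabrera and Clapp do in \cite{cc}. Alternatively, following Clapp and Szulkin \cite{cs}, one may parametrize it by an open subset of a product of spheres, through an implicitly defined projection. The proofs in \cite{css} rest on this second method. A Nehari projection is also used in the recent work \cite{fz} on sign-changing solutions of a related system.

We need neither a manifold nor a projection. Testing the $i$-th equation with the $i$-th component gives an identity $a_i=b_i$, where $a_i$ is the quadratic part and $b_i$ the nonlinear part. Instead of imposing these identities, we work with
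\[
\Theta=\sum_{i=1}^\ell\Big(a_i+\frac{a_i^{s+1}}{b_i^{\,s}}\Big),\qquad s:=\frac2{p-1},
\]
on the open set where all $b_i$ are positive. The second term is a barrier which prevents components from vanishing, and one differentiation shows that $a_i=b_i$ at every critical point. Moreover, $\Theta$ increases with $a_i$ and decreases with $b_i$. This yields both weak lower semicontinuity and the comparison with the limit problem. In particular, to prove Theorem~\ref{thm:profile} we do not pass to the limit in the equations, project test functions, or assume that the limit problem has a solution.

We are not aware of an earlier use of $\Theta$, but several ingredients are known. Replacing a constraint by an exact penalty is a classical idea in optimization \cite{dg}. The choice of an extremal index in Lemma~\ref{lem:key} is modeled on \cite[Lemma 2.2]{cs}, and is related to the diagonal dominance used in \cite{st}. Compactness through Fatou's lemma and test functions with disjoint supports are used as in \cite{css}. The multiplicity argument is the classical one of Ljusternik and Schnirelmann, reduced to the Borsuk--Ulam theorem. The proof of Theorem~\ref{thm:concentration} combines the cut-off of \cite{as,css} with an absorption estimate in the style of \cite{b}.

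Theorems \ref{thm:existence}, \ref{thm:profile} and \ref{thm:concentration} are proved in Sections \ref{sec:existence}, \ref{sec:profile} and \ref{sec:concentration}, respectively.

\section{Existence of solutions}\label{sec:existence}

The substitution $w_i(x):=\eps^{1/(p-1)}v_i(\eps x+y_i)$ turns \eqref{eq:system} into
\begin{equation}\label{eq:rescaled}
-\Delta w_i+\eps^2w_i=\mu_iQ_1(x)|w_i|^{2p-2}w_i+\sum_{j\ne i}\lambda_{ij}\big|w_j\big(x+\tfrac{y_i-y_j}\eps\big)\big|^p|w_i|^{p-2}w_i,\qquad w_i\ne0.
\end{equation}
For $\eps=0$ we interpret \eqref{eq:rescaled} as \eqref{eq:limit}. Everything in this section applies to any fixed $\eps\ge0$ and $\ell\ge1$.

Let $X_\eps:=H^1(\rn)^\ell$ if $\eps>0$, and $X_0:=E^\ell$. These Banach spaces are separable and reflexive, and $\cC_c^\infty(\rn)^\ell$ is dense in them, by cut-off and mollification. Let $B$ be the open unit ball of $\rn$. For $i\ne j$ put
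\[
d_{\eps,ij}(\bw):=|\lambda_{ij}|\irn|w_i(x)|^p\,\big|w_j\big(x+\tfrac{y_i-y_j}\eps\big)\big|^p\,dx\qquad\text{if }\eps>0.
\]
If $y_i=y_j$, this does not depend on $\eps$, and we take it also as the definition of $d_{0,ij}$. If $y_i\ne y_j$, we put $d_{0,ij}:=0$. In all cases $d_{\eps,ij}=d_{\eps,ji}\ge0$. Define
\begin{align}
a_{\eps,i}(\bw)&:=\irn(|\nabla w_i|^2+\eps^2w_i^2),\nonumber\\
b_{\eps,i}(\bw)&:=\mu_i\int_B|w_i|^{2p}-\mu_i\int_{\rn\smallsetminus B}|w_i|^{2p}-\sum_{j\ne i}d_{\eps,ij}(\bw).\label{eq:b}
\end{align}
We omit the index $\eps$ while it is fixed. As $p>1$, the functionals $a_i$ and $b_i$ are of class $\cC^1$ on $X$, and their derivatives are bounded on bounded sets. The inequalities of H\"older and Sobolev give a constant $C_0$, independent of $\eps$, such that
\begin{equation}\label{eq:sobolev}
b_i(\bw)\le\mu_i\int_B|w_i|^{2p}\le C_0\,a_i(\bw)^p.
\end{equation}

The energy functional and the Nehari-type set of \eqref{eq:rescaled} are
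\[
\cJ:=\sum_{i=1}^\ell\Big(\frac{a_i}2-\frac{b_i}{2p}\Big),\qquad
\cN:=\{\bw\in X:a_i(\bw)=b_i(\bw)>0\text{ for all }i\}.
\]
The solutions are the critical points of $\cJ$ with no trivial component. They lie in $\cN$, since $\partial_i\cJ(\bw)w_i=a_i(\bw)-b_i(\bw)$. A \emph{least energy solution} is a solution which minimizes $\cJ$ on $\cN$. For $\eps>0$, each integral above equals $\eps^\gamma$ times the corresponding integral for $\bv$. Hence least energy solutions of \eqref{eq:system} and of \eqref{eq:rescaled} correspond to each other.

Let $s:=\frac2{p-1}$, so that $ps=s+2$. We define
\[
\cO:=\{\bw\in X:b_i(\bw)>0\text{ for all }i\},\qquad
\Theta:=\sum_{i=1}^\ell\big(a_i+a_i^{s+1}b_i^{-s}\big):\cO\to(0,\infty).
\]
The set $\cO$ is open and symmetric, and its elements have no trivial component. The functional $\Theta$ is even and of class $\cC^1$. Moreover, $\cN\subset\cO$ and
\begin{equation}\label{eq:onN}
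\Theta=2\sum_{i=1}^\ell a_i=2ps\,\cJ\qquad\text{on }\cN.
\end{equation}

For every $k\ge0$ there is a linear map
\begin{equation}\label{eq:L}
L:\R^{k+1}\to X\qquad\text{with}\qquad L(\R^{k+1}\smallsetminus\{0\})\subset\cO;
\end{equation}
in particular, $\cO\ne\emptyset$. Indeed, choose small balls $D_i\subset B$ whose translates $D_i+y_i/\eps$ are pairwise disjoint (if $\eps=0$, take the $D_i$ themselves disjoint). Let the $i$-th component of $L$ be any injective linear map $L_i:\R^{k+1}\to\cC_c^\infty(D_i)$. Then $d_{ij}(L\xi)=0$, and $b_i(L\xi)=\mu_i|L_i\xi|_{2p}^{2p}>0$ for $\xi\ne0$.

The proofs rest on the next two lemmas.

\begin{lemma}\label{lem:compact}
Let $(\bw_n)$ be a sequence in $\cO$ on which $\Theta$ is bounded. Along a subsequence, $\bw_n$ converges weakly in $X$ and strongly in $L^{2p}_{loc}$ to some $\bw\in\cO$, the limits $\bar a_i:=\lim a_i(\bw_n)$ and $\bar b_i:=\lim b_i(\bw_n)$ exist in $(0,\infty)$, and
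\begin{equation}\label{eq:semi}
a_i(\bw)\le\bar a_i,\qquad \bar b_i\le b_i(\bw)\qquad\text{for all }i.
\end{equation}
If all these inequalities are equalities, then $\bw_n\to\bw$ strongly in $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:sobolev} and $ps=s+2$, we have $\Theta\ge a_i+C_0^{-s}a_i^{-1}$. So $a_i(\bw_n)$ stays in a compact subset of $(0,\infty)$. The same is true of $b_i(\bw_n)$, by \eqref{eq:sobolev} and $a_i^{s+1}b_i^{-s}\le\Theta$. As $b_i(\bw_n)>0$, the second integral in \eqref{eq:b} is smaller than the first, which is bounded by \eqref{eq:sobolev}. Hence $(\bw_n)$ is bounded in $X$.

Pass to a subsequence such that $\bar a_i$ and $\bar b_i$ exist and $\bw_n\to\bw$ weakly in $X$, strongly in $L^{2p}_{loc}$ and almost everywhere. Then $a_i(\bw)\le\bar a_i$. The first term in \eqref{eq:b} converges, and Fatou's lemma applies to each of the subtracted terms. Thus $b_i(\bw)\ge\bar b_i>0$, and $\bw\in\cO$.

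If $\bar b_i=b_i(\bw)$, each subtracted term must converge to its value at $\bw$. So $|w_{n,i}|_{2p}\to|w_i|_{2p}$, and $w_{n,i}\to w_i$ in $L^{2p}(\rn)$ by uniform convexity. If $\bar a_i=a_i(\bw)$, then $a_i(\bw_n-\bw)\to0$. Together these give convergence in $X$.
\end{proof}

\begin{lemma}\label{lem:key}
Put $r_i:=a_i/b_i$. At every $\bw\in\cO$,
\begin{equation}\label{eq:key}
2\,\min_ia_i\cdot\max_i|1-r_i^s|\le\max_i|\partial_i\Theta(\bw)w_i|.
\end{equation}
The critical points of $\Theta$ are exactly the solutions of \eqref{eq:rescaled}.
\end{lemma}

\begin{proof}
Differentiation gives
\begin{equation}\label{eq:derivative}
\Theta'=\sum_{j=1}^\ell\Big(\big(1+(s+1)r_j^s\big)a_j'-s\,r_j^{s+1}b_j'\Big).
\end{equation}
By homogeneity,
\[
\partial_ia_i(\bw)w_i=2a_i,\qquad
\partial_ib_i(\bw)w_i=2p\,b_i+p\sum_{j\ne i}d_{ij},\qquad
\partial_ib_j(\bw)w_i=-p\,d_{ij}\quad(j\ne i),
\]
and $\partial_ia_j=0$ for $j\ne i$. Since $r_i^{s+1}b_i=r_i^sa_i$ and $s+1-ps=-1$, it follows that
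\[
\partial_i\Theta(\bw)w_i=2a_i(1-r_i^s)+ps\sum_{j\ne i}d_{ij}\big(r_j^{s+1}-r_i^{s+1}\big).
\]
Choose $i$ so that $|1-r_i^s|$ is maximal. If $r_i\ge1$, then $r_i$ is the largest of the $r_j$, and all terms on the right are $\le0$. If $r_i\le1$, then $r_i$ is the smallest, and all terms are $\ge0$. This proves \eqref{eq:key}.

By \eqref{eq:key}, critical points of $\Theta$ lie in $\cN$, as do solutions. At a point of $\cN$ all $r_j$ equal $1$, so \eqref{eq:derivative} reads $\Theta'=\sum_j(ps\,a_j'-s\,b_j')=2ps\,\cJ'$. The last assertion follows.
\end{proof}

\begin{proposition}\label{prop:min}
Every minimizing sequence for $\Theta$ has a subsequence which converges strongly in $X$ to a minimizer. The minimizers of $\Theta$ are exactly the least energy solutions of \eqref{eq:rescaled}.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:compact} to a minimizing sequence. The function $a+a^{s+1}b^{-s}$ is strictly increasing in $a>0$ and strictly decreasing in $b>0$. So \eqref{eq:semi} gives $\Theta(\bw)\le\lim\Theta(\bw_n)=\inf_\cO\Theta$, and a strict inequality in \eqref{eq:semi} is impossible. Hence $\bw$ is a minimizer and the convergence is strong.

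As $\cO$ is open, every minimizer is a critical point. By Lemma~\ref{lem:key} it is a solution, and it lies in $\cN$. Therefore $\min_\cO\Theta=\min_\cN\Theta$, and the second assertion follows from \eqref{eq:onN}.
\end{proof}

\begin{lemma}\label{lem:ps}
If $\Theta(\bw_n)$ is bounded and $\Theta'(\bw_n)\to0$, then a subsequence of $(\bw_n)$ converges strongly to a point of $\cO$.
\end{lemma}

\begin{proof}
Take a subsequence as in Lemma~\ref{lem:compact}. By \eqref{eq:key}, $r_i(\bw_n)\to1$, that is, $\bar a_i=\bar b_i$ for all $i$. Then \eqref{eq:derivative} gives $\Theta'(\bw_n)-2ps\,\cJ'(\bw_n)\to0$, so $\cJ'(\bw_n)\to0$. Testing with functions in $\cC_c^\infty(\rn)^\ell$ and using the convergence in $L^{2p}_{loc}$, we get $\cJ'(\bw)=0$. Thus $a_i(\bw)\le\bar a_i=\bar b_i\le b_i(\bw)=a_i(\bw)$, and Lemma~\ref{lem:compact} yields strong convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
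Proposition~\ref{prop:min} provides a minimizer $\bw$ of $\Theta$. Then $(|w_1|,\dots,|w_\ell|)$ is also a minimizer, and hence a nonnegative least energy solution.

By Lemma~\ref{lem:key} and \eqref{eq:onN}, it remains to show that the critical values of $\Theta$ are unbounded. Suppose that they are all at most $c$, and let $A:=\{\bw\in\cO:\Theta(\bw)\le c+2\}$.

Choose a sequence $(f_m)$ in $X^*$ which separates points. For some $k$, the map $P:=(f_1,\dots,f_k):X\to\R^k$ has no zero in $A$. Otherwise there would be $\bw_k\in A$ with $f_m(\bw_k)=0$ for all $m\le k$, and Lemma~\ref{lem:compact} would produce a weak limit in $\cO$ annihilated by every $f_m$. This is impossible because $0\notin\cO$. For this $k$ take $L$ as in \eqref{eq:L}, and let $M$ be the maximum of $\Theta\circ L$ on the unit sphere $\mathbb S^k\subset\R^{k+1}$.

We now deform $L(\mathbb S^k)$ into $A$. Since $\Theta'\neq0$ on $U:=\{\bw\in\cO:\Theta(\bw)>c\}$, there is a pseudogradient field on $U$, that is, a locally Lipschitz map $g:U\to X$ with $\|g\|\le2\|\Theta'\|$ and $\Theta'g\ge\|\Theta'\|^2$; see \cite[Lemma 2.2]{w}. Replacing $g(\bw)$ by $\frac12(g(\bw)-g(-\bw))$, we may assume that $g$ is odd. Let $\psi:\R\to[0,1]$ be Lipschitz, with $\psi=0$ on $(-\infty,c+1]$ and $\psi=1$ on $[c+2,\infty)$. Let $\eta$ be the flow on $\cO$ of the odd, locally Lipschitz field $-\psi(\Theta)g/\|g\|$, extended by zero outside $U$.

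This flow has speed at most $1$ and does not increase $\Theta$. The set $\{\bw\in\cO:\Theta(\bw)\le M\}$ is closed in $X$ by Lemma~\ref{lem:compact}, so trajectories starting in it exist for all $t\ge0$. By Lemma~\ref{lem:ps}, there is $\beta>0$ such that $\|\Theta'\|\ge\beta$ wherever $c+2\le\Theta\le M$. There $\Theta$ decreases along the flow at a rate of at least $\beta/2$. As $\Theta>0$, we get $\eta(T,L\xi)\in A$ for $T:=2M/\beta$ and all $\xi\in\mathbb S^k$. Hence $\xi\mapsto P\eta(T,L\xi)$ is an odd continuous map from $\mathbb S^k$ to $\R^k\smallsetminus\{0\}$. By the Borsuk--Ulam theorem, no such map exists.
\end{proof}

Since $\eps=0$ was allowed, Theorem~\ref{thm:existence} also holds for the limit problem \eqref{eq:limit}, with $E^\ell$ in place of $H^1(\rn)^\ell$.

\section{The limit profile of minimizers}\label{sec:profile}

We restore the index $\eps$ and write $m_\eps:=\min_{\cO_\eps}\Theta_\eps$.

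\begin{proof}[Proof of Theorem~\ref{thm:profile}]
On $X_\eps\subset X_0$ we have $a_{0,i}\le a_{\eps,i}$ and $b_{0,i}\ge b_{\eps,i}$. Therefore
\begin{equation}\label{eq:compare}
\cO_\eps\subset\cO_0\qquad\text{and}\qquad\Theta_0\le\Theta_\eps\quad\text{on }\cO_\eps.
\end{equation}
Let $\bphi\in\cO_0\cap\cC_c^\infty(\rn)^\ell$. If $y_i\ne y_j$, then $d_{\eps,ij}(\bphi)=0$ for small $\eps$, because the supports are compact. So $b_{\eps,i}(\bphi)=b_{0,i}(\bphi)$ for small $\eps$, while $a_{\eps,i}(\bphi)\to a_{0,i}(\bphi)$. Thus $\bphi\in\cO_\eps$ for small $\eps$, and $m_\eps\le\Theta_\eps(\bphi)\to\Theta_0(\bphi)$. Such $\bphi$ are dense in the open set $\cO_0$, whence $\limsup_{\eps\to0}m_\eps\le m_0$.

By Proposition~\ref{prop:min}, $\bw_n$ minimizes $\Theta_{\eps_n}$. So \eqref{eq:compare} gives
\[
m_0\le\Theta_0(\bw_n)\le\Theta_{\eps_n}(\bw_n)=m_{\eps_n}\le m_0+o(1).
\]
That is, $(\bw_n)$ is a minimizing sequence for $\Theta_0$. By Proposition~\ref{prop:min} with $\eps=0$, a subsequence converges strongly in $E^\ell$ to a least energy solution $\bw$ of \eqref{eq:limit}. It is nonnegative because every $\bw_n$ is.

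Suppose now that the $y_i$ are pairwise distinct. Then $\cO_0$ is a product and $\Theta_0(\bw)=\sum_i\theta_i(w_i)$, where $\theta_i$ is the barrier functional of the single equation \eqref{eq:scalar}. Hence $w_i$ minimizes $\theta_i$, and Proposition~\ref{prop:min} with $\ell=1$ shows that it is a least energy solution of \eqref{eq:scalar}. Since $2p<\frac{2N}{N-2}$, the usual elliptic bootstrap gives $w_i\in\cC^1(\rn)$. Finally, $-\Delta w_i+\mu_iw_i^{2p-2}w_i\ge0$, $w_i\ge0$ and $w_i\neq0$, so $w_i>0$ by the strong maximum principle \cite[Theorem 8.19]{gt}.
\end{proof}

\section{Concentration at all energy levels}\label{sec:concentration}

\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
Let $\bv$ solve \eqref{eq:system} with $\eps<\delta/2$. Its rescaling $\bw$ lies in $\cN_\eps$, so \eqref{eq:sobolev} gives $\mu_i|w_i|_{2p}^{2p}\ge a_{\eps,i}(\bw)\ge C_0^{-1/(p-1)}$. In the original variables,
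\begin{equation}\label{eq:total}
\mu_i\irn|v_i|^{2p}\ge\irn(|\nabla v_i|^2+v_i^2)\ge C_0^{-1/(p-1)}\eps^{-\gamma}.
\end{equation}
Fix a smooth $\chi:\rn\to[0,1]$ which vanishes for $|x-y_i|\le\delta/2$ and equals $1$ for $|x-y_i|\ge\delta$. Let $q:=\frac p{p-1}$, so that $(2q-2)p=2q$. We test the $i$-th equation with $\chi^{2q}v_i$, and use that $\lambda_{ij}<0$ and that $Q_\eps(x-y_i)=-1$ on the support of $\chi$. Two applications of Young's inequality give
\begin{align*}
\irn\chi^{2q}\big(|\nabla v_i|^2+v_i^2+\mu_i|v_i|^{2p}\big)
&\le2q\irn\chi^{2q-1}|v_i|\,|\nabla v_i|\,|\nabla\chi|\\
&\le\frac12\irn\chi^{2q}|\nabla v_i|^2+2q^2\irn\chi^{2q-2}v_i^2|\nabla\chi|^2\\
&\le\frac12\irn\chi^{2q}\big(|\nabla v_i|^2+\mu_i|v_i|^{2p}\big)+C\irn|\nabla\chi|^{2q},
\end{align*}
where $C$ depends only on $p$ and $\mu_i$. Hence $\int_{|x-y_i|>\delta}(|\nabla v_i|^2+v_i^2+\mu_i|v_i|^{2p})$ is bounded independently of $\eps$ and $\bv$. Together with \eqref{eq:total}, this proves the theorem.
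\end{proof}

\end{document}
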